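\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Non-potentially closed sets and partial uniformization: elementary proofs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pot}{\mathrm{pot}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rap}[thm]{Reminder}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} Lecomte characterized the potentially $F_\sigma$ sets that are not potentially closed by means of sets with locally open projections. We prove his theorem without effective descriptive set theory, using a topology defined by finite trees. We also obtain his partial uniformization theorems for dense $G_\delta$ sets from a generic translation, with no inductive construction.}

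\setcounter{section}{-1}
\section{Introduction.}

A Borel subset of a product of two Polish spaces is potentially closed if it becomes closed for some finer Polish topologies on the factors. The central result of [Le1], Theorem 4.5 there, describes how a potentially $F_\sigma$ set can fail to be potentially closed. We give a simpler proof of the full statement (Theorem 3.2 below).

The original proof compares the topology generated by the $\varDelta^1_1$ sets with the Gandy-Harrington topology, and then passes to the set $\{x \mid \omega_1^x=\omega_1^{\rm CK}\}$. This last step is brief, but a good deal of theory stands behind it. It uses Louveau's effective theorem on potential classes, the Polishness of the $\varDelta^1_1$ topology, effective separation, Gandy's basis theorem, and the analysis of $\varPi^1_1$ sets by recursive ordinals.

We keep Lecomte's plan, which is to find two topologies giving the set the same closure, and then a Polish part of the finer one. None of the effective theory is needed to carry it out. We make open only the sets that the conclusion forces to be open, and these are described by finite trees. The Polish part is obtained by deleting their boundaries. The equality of the closures comes from one application of Lusin's separation theorem for each pair of trees. The proof uses no ordinals and no coding, and quotes only the textbook facts of Reminder 1.1.

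Several earlier works are close to this one. Becker and Kechris introduced strong Choquet topologies generated by analytic sets as a classical form of the Gandy-Harrington topology (see [BK] and [K, 25.18]), and Lemma 2.2 adapts the usual strategy for such topologies. Their result does not suffice here, because one of the sets whose projections must be open, $\overline A\setminus A$, depends on the topology being built. Lemma 3.1 removes this circularity. The idea of combining finite configurations with the separation theorem comes from Miller's classical proof of the $\mathbb G_0$ dichotomy (see [Mi]) and from a variant of it in an unpublished note of Bernshteyn. Lecomte later found tests independent of the given set, for larger classes of Borel sets (see [Le2], [Le3]). These give a reduction on a closed set only, by maps that need not be injective, so they do not contain the theorem proved here.

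We also reprove the other theorems established in Sections 4 and 5 of [Le1]. For the test for non-potentially open sets, we only shorten Lecomte's argument. For the three uniformization theorems, the inductive constructions and the four auxiliary lemmas of [Le1] disappear. The devices that replace them, a shear and a pull-back followed by the Kuratowski-Ulam theorem, are standard.

\section{Notation and reminders.}

Our reference for classical descriptive set theory is [K]. A \emph{basis} is always countable, contains the whole space, and is closed under finite intersections. The boundary of $U$ is $\partial U$, and $\Pi_X$, $\Pi_Y$ are the projections of $X\times Y$. For $R\subseteq S^2$, $V\subseteq S$ and $x\in S$, we put
$$s(R):=R\cup R^{-1},\qquad R[V]:=\{z \mid \exists y\in V\ (z,y)\in R\},\qquad R(x):=R[\{x\}].$$

The next two notions are those of [Le1]. A Borel set $A\subseteq X\times Y$ is $\pot(\Gamma)$ if it is in the class $\Gamma$ for the product of some finer zero-dimensional Polish topologies on $X$ and $Y$. A set $E\subseteq X\times Y$ has \emph{locally open projections} (is \emph{l.p.o.}) if $\Pi_X:E\to X$ and $\Pi_Y:E\to Y$ are open maps.

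In the strong Choquet game on a nonempty space, Player I plays at move $k$ an open set $U_k$ and a point $x_k\in U_k$. Player II answers with an open set $V_k$ such that $x_k\in V_k\subseteq U_k$, and I must then choose $U_{k+1}\subseteq V_k$. The space is \emph{strong Choquet} if II has a strategy ensuring $\bigcap_k V_k\neq\emptyset$.

\begin{rap}
(a) {\rm [K, \S13.A, \S15.A]} Countably many Borel subsets of a Polish space can be made open in a finer zero-dimensional Polish topology. A finer Polish topology has the same Borel sets. An increasing sequence of Polish topologies generates a Polish topology.\smallskip

\noindent(b) {\rm [K, 14.7]} Two disjoint analytic subsets of a Polish space are separated by a Borel set.\smallskip

\noindent(c) {\rm [K, \S8.C--E]} A strong Choquet space is a Baire space, and its nonempty $G_\delta$ subspaces are strong Choquet. It is Polish if it is second countable, $T_1$ and regular.\smallskip

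\noindent(d) {\rm [K, 11.5]} Borel sets have the Baire property. Thus countably many Borel subsets of a Polish space have relatively open traces on some dense $G_\delta$ set.
\end{rap}

By (a), the $\pot(\mathbf\Sigma^0_1)$ sets are the countable unions of Borel rectangles, and the $\pot(\mathbf\Pi^0_1)$ sets are their complements.

By (b), \emph{an analytic rectangle $P\times Q$ that misses a Borel set $A$ is contained in a Borel rectangle $P'\times Q'$ that misses $A$}. Indeed, let $P'$ separate $P$ from $\Pi_X[A\cap(X\times Q)]$, and then let $Q'$ separate $Q$ from $\Pi_Y[A\cap(P'\times Y)]$.\bigskip

The following facts are used only in Section 4.

\begin{rap} Let $X$ and $Y$ be Polish spaces, and let $A\subseteq X\times Y$ be Borel.\smallskip

\noindent(a) {\rm (Kuratowski-Ulam [K, 8.41])} $A$ is meager if and only if comeagerly many of its vertical sections are meager. The same holds for horizontal sections.\smallskip

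\noindent(b) {\rm (Mycielski [K, 19.1])} If $X$ is nonempty and perfect and $E\subseteq X^2$ is meager, there is a copy $P\subseteq X$ of $2^\omega$ such that $(x,x')\notin E$ for all distinct $x,x'\in P$.\smallskip

\noindent(c) {\rm (Jankov-von Neumann [K, 18.1], with [K, 8.38, 21.6])} If $\Pi_X[A]$ is not meager, then $A$ contains the graph of a continuous function defined on a dense $G_\delta$ subset of a nonempty open subset of $X$.\smallskip

\noindent(d) {\rm (Alexandrov-Urysohn [K, 7.7])} A nonempty zero-dimensional Polish space whose compact subsets have empty interior is homeomorphic to $\omega^\omega$.
\end{rap}

By (d), every dense $G_\delta$ subset of $\omega^\omega$ is homeomorphic to $\omega^\omega$. Moreover, every nonempty perfect Polish space has a dense $G_\delta$ subset homeomorphic to $\omega^\omega$: delete the boundaries of the basic open sets, and then a countable dense subset of what remains.

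\section{Making projections open.}

Let $(S,\sigma)$ be a nonempty Polish space with a basis $\cB$, and let $(R_n)_{n\in\omega}$ be a sequence of symmetric Borel relations on $S$.

\begin{defi} A \emph{pattern} is a finite rooted tree $p$ in which each vertex $v$ is labelled by a Borel set $B_v\subseteq S$ and each edge $e$ by an integer $n_e$. It is a \emph{$\cB$-pattern} if every $B_v$ is in $\cB$. A \emph{realization} of $p$ is a choice of points $h(v)\in B_v$ such that $(h(v),h(w))\in R_{n_e}$ for each edge $e=\{v,w\}$. We write $[p]$ for the set of values taken at the root by the realizations of $p$.
\end{defi}

The set $[p]$ is analytic, and it can only shrink when the $R_n$ shrink. Let $\cU$ be the countable family of all $[p]$, where $p$ is a $\cB$-pattern. It has the following properties.
\begin{itemize}
\item[-] It contains $\cB$: use the trees with one vertex.
\item[-] It is closed under finite intersections: glue two patterns at their roots, and intersect the two root labels.
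\item[-] It is closed under $U\mapsto R_n[U]$: join a new root, labelled $S$, to the old root by an edge labelled $n$.
\end{itemize}
So $\cU$ is a basis for a topology $\tau$ finer than $\sigma$. We call $\tau$ the \emph{pattern topology} of $\cB$ and $(R_n)$.

\begin{lem} If the $R_n$ are $G_\delta$ in $(S,\sigma)^2$, then $(S,\tau)$ is strong Choquet.
\end{lem}

\begin{proof}
Closures and diameters refer to a complete metric for $\sigma$. Write $R_n=\bigcap_k O_{n,k}$, where the $O_{n,k}$ are open in $(S,\sigma)^2$ and decrease with $k$. Player II will play sets $[p_k]$, where the $p_k$ are $\cB$-patterns on an increasing sequence of trees with the same root.

Given the move $(x_k,U_k)$, choose a $\cB$-pattern $q$ with $x_k\in[q]\subseteq U_k$. If $k>0$, glue $p_{k-1}$ to $q$ at the root; this does not change $[q]$, since $U_k\subseteq[p_{k-1}]$. Take a realization $h$ of $q$ with value $x_k$ at the root. To obtain $p_k$, replace the label of each vertex $v$ of $q$ by a neighborhood $B^k_v\in\cB$ of $h(v)$, so small that
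\begin{itemize}
\item[(i)] $B^k_v$ has diameter at most $2^{-k}$, and its closure lies in the old label,
\item[(ii)] $B^k_v\times B^k_w\subseteq O_{n_e,k}$ for each edge $e=\{v,w\}$.
\end{itemize}
Then $x_k\in[p_k]\subseteq U_k$, so the move is legal.

By (i), the successive labels of a vertex $v$ have a common point $h_\infty(v)$. By (ii), $(h_\infty(v),h_\infty(w))\in R_{n_e}$ for each edge $e=\{v,w\}$. So $h_\infty$ realizes every $p_k$, and its value at the root is in $\bigcap_k[p_k]$.
\end{proof}

\begin{lem} Assume that the $R_n$ are $G_\delta$ in $(S,\sigma)^2$, and equip $S$ with $\tau$. Then
$$\Omega:=S\setminus\bigcup_{U\in\cU}\partial U$$
is a zero-dimensional Polish space, and each $R_n\cap\Omega^2$ is dense in $R_n$ and l.p.o.\ in $\Omega^2$.
\end{lem}

\begin{proof}
Each $\partial U$ is closed and nowhere dense. By Lemma 2.2 and Reminder 1.1.(c), $\Omega$ is a dense $G_\delta$ set and is strong Choquet. It is Hausdorff, and the sets $U\cap\Omega$, for $U\in\cU$, form a basis of clopen sets. So it is zero-dimensional and Polish.

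Let $R:=R_n$ and $x\in\Omega$. We claim that $R(x)\cap\Omega$ is dense in $R(x)$. Being $G_\delta$, the set $R(x)$ is a Baire space. So if the claim fails, there are $U,V\in\cU$ and a point $y$ such that
$$y\in V\cap R(x)\subseteq\partial U.$$
As $U$ misses $\partial U$, we have $x\notin R[U\cap V]$. Now let $W\in\cU$ contain $x$. Then $V\cap R[W]$ is a neighborhood of $y$, so it meets $U$. Since $R$ is symmetric, this means that $W$ meets $R[U\cap V]$. Thus $x$ is on the boundary of $R[U\cap V]\in\cU$, which contradicts $x\in\Omega$.

By the claim, for $U,V\in\cU$, the first projection of $R\cap\Omega^2\cap(U\times V)$ is $\Omega\cap U\cap R[V]$. This set is open in $\Omega$. It is nonempty whenever $R$ meets $U\times V$, because $\Omega$ is dense. The second projection is handled by symmetry.
\end{proof}

\section{Hurewicz-type results.}

We want to apply Lemma 2.3 with $\overline A\setminus A$ among the relations, so the passage from $\sigma$ to $\tau$ must not change $\overline A$. This holds for a suitable $\sigma$. We write $\overline A^{\sigma}$ for the closure of $A$ in $(S,\sigma)^2$.

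\begin{lem} Let $S$ be a nonempty Polish space, $(A_n)$ a sequence of Borel subsets of $S^2$, and $A:=\bigcup_n A_n$. There is a finer Polish topology $\sigma$ on $S$, with a basis $\cB$, such that $\overline A^{\tau}=\overline A^{\sigma}$, where $\tau$ is the pattern topology of $\cB$ and the relations
$$R_0:=s(\overline A^{\sigma}\setminus A),\qquad R_{n+1}:=s(A_n).$$
\end{lem}

\begin{proof}
Let $\mathcal K$ be the family of $\pot(\mathbf\Pi^0_1)$ subsets of $S^2$ containing $A$. For $K\in\mathcal K$, let $[p]_K$ be the set $[p]$ computed with $R_0=s(K\setminus A)$ and $R_{n+1}=s(A_n)$.

We attach a set $K_{p,q}\in\mathcal K$ to each pair of patterns. If $[p]_L\times[q]_L$ misses $A$ for some $L\in\mathcal K$, choose such an $L$ and a Borel rectangle $D\supseteq[p]_L\times[q]_L$ missing $A$, and put $K_{p,q}:=L\setminus D$. Otherwise put $K_{p,q}:=S^2$. Then, for every $K\in\mathcal K$ contained in $K_{p,q}$,
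$$\mbox{if $[p]_K\times[q]_K$ misses $A$, then it misses $K$.}\eqno(*)$$
Indeed, we are then in the first case, and $K\subseteq L\setminus D$. So $[p]_K\times[q]_K\subseteq[p]_L\times[q]_L\subseteq D$, and $D$ misses $K$.

Let $\cB_0$ be a basis of $S$. There are only countably many $\cB_k$-patterns, so Reminder 1.1.(a) gives inductively a basis $\cB_{k+1}\supseteq\cB_k$ of a finer Polish topology that makes $K_{p,q}$ closed for all $\cB_k$-patterns $p,q$. Then $\cB:=\bigcup_k\cB_k$ is a basis of a Polish topology $\sigma$, and every $\cB$-pattern is a $\cB_k$-pattern for some $k$. So $K:=\overline A^{\sigma}$, which is in $\mathcal K$, is contained in $K_{p,q}$ for all $\cB$-patterns $p,q$. By $(*)$, every basic $\tau$-open rectangle missing $A$ misses $K$. Hence $K\subseteq\overline A^{\tau}$. The other inclusion holds because $\tau$ is finer than $\sigma$.
\end{proof}

\begin{thm}[{[Le1, Theorem 4.5]}] Let $X$ and $Y$ be Polish spaces, and $A\subseteq X\times Y$.\smallskip

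\noindent(a) Suppose that $A$ is $\pot(\mathbf\Sigma^0_2)$. Then $A$ is not $\pot(\mathbf\Pi^0_1)$ if and only if there are zero-dimensional Polish spaces $Z$, $T$ and continuous injections $f:Z\to X$, $g:T\to Y$ such that $C:=(f\times g)^{-1}(A)$ satisfies
\begin{itemize}
\item[(i)] $\overline C\setminus C$ is nonempty and l.p.o.,
\item[(ii)] $C$ is the union of a sequence of closed l.p.o.\ subsets of $Z\times T$.
\end{itemize}
(b) Suppose that $A$ is both $\pot(\mathbf\Sigma^0_2)$ and $\pot(\mathbf\Pi^0_2)$. Then the same equivalence holds with (ii) replaced by
\begin{itemize}
\item[(ii$'$)] $C$ is an l.p.o.\ $\mathbf\Delta^0_2$ subset of $Z\times T$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $A$ is not $\pot(\mathbf\Pi^0_1)$. We are free to refine the Polish topologies of $X$ and $Y$. In case (a), we may therefore write $A=\bigcup_nA_n$ with each $A_n$ closed. In case (b), we may assume that $A$ is $\mathbf\Delta^0_2$, by Reminder 1.1.(a), and we put $A_n:=A$ for every $n$.

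Let $S$ be the disjoint sum of $X$ and $Y$, so that $X\times Y$ is clopen in $S^2$. Take $\sigma$, $\cB$, $(R_n)$ and $\tau$ from Lemma 3.1. The set $N:=\overline A^{\sigma}\setminus A\subseteq X\times Y$ is nonempty, since $A$ is not $\pot(\mathbf\Pi^0_1)$. It is $G_\delta$ in $(S,\sigma)^2$, since $A$ is $F_\sigma$. The $A_n$ are $G_\delta$ as well, so Lemma 2.3 applies.

Let $Z:=\Omega\cap X$ and $T:=\Omega\cap Y$, with the topology $\tau$. They are clopen in $\Omega$, hence zero-dimensional and Polish. Let $f$ and $g$ be the inclusion maps, so that $C=A\cap(Z\times T)$. The traces of $R_0$ and $R_{n+1}$ on $X\times Y$ are $N$ and $A_n$. By Lemma 2.3, the sets $N\cap(Z\times T)$ and $A_n\cap(Z\times T)$ are therefore l.p.o.\ in $Z\times T$, and $\tau$-dense in $N$ and $A_n$ respectively. This gives (ii) in case (a) and (ii$'$) in case (b). It also shows that $C$ is $\tau$-dense in $A$, so that, in $Z\times T$,
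$$\overline C\setminus C=(\overline A^{\tau}\setminus A)\cap(Z\times T)=N\cap(Z\times T).$$
This gives (i).

The converse is the category argument of [Le1]. In both cases, $\overline C\setminus C$ is a nonempty l.p.o.\ $G_\delta$ set, and $C$ is a union of l.p.o.\ $G_\delta$ sets. Suppose that $A$ is $\pot(\mathbf\Pi^0_1)$. Then the complement of $C$ is a countable union of Borel rectangles. By Reminder 1.1.(d), there are dense $G_\delta$ sets $Z'\subseteq Z$ and $T'\subseteq T$ such that $C\cap D$ is closed in $D:=Z'\times T'$.

Let $E\subseteq Z\times T$ be an l.p.o.\ $G_\delta$ set. Its two projection maps are continuous and open, so the preimages of $Z'$ and $T'$ are dense $G_\delta$ subsets of the Polish space $E$. Hence $E\cap D$ is dense in $E$. It follows that $C\cap D$ is dense in $C$, and that $D$ contains a point of $\overline C\setminus C$. So $C\cap D$ is not closed in $D$, a contradiction.
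\end{proof}

We turn to the other Hurewicz-type theorem of [Le1]. The ideas of the proof are Lecomte's, but one Cantor scheme is enough. Let $\Delta$ be the diagonal of $2^\omega$, and $L_0:=\{(\alpha,\beta)\in 2^\omega\times 2^\omega\mid\alpha\leq_{\rm lex}\beta\}$.

\begin{thm}[{[Le1, Theorem 4.13]}] Let $X$ and $Y$ be Polish spaces, and let $A\subseteq X\times Y$ be potentially a difference of two open sets. Then $A$ is not $\pot(\mathbf\Sigma^0_1)$ if and only if there are continuous injections $\phi:2^\omega\to X$ and $\psi:2^\omega\to Y$ such that $(\phi\times\psi)^{-1}(A)$ is $\Delta$ or $L_0$.
\end{thm}

\begin{proof}
The set $\Delta=L_0\cap L_0^{-1}$ is not a countable union of rectangles, so neither is $L_0$. Hence the condition is sufficient.

Conversely, we may assume that $A=O\cap F$, with $O$ open and $F$ closed. By the Lindel\"of property, there is a largest relatively open set $M\subseteq A$ that can be covered by countably many Borel rectangles contained in $A$. As $M\neq A$, there is an open rectangle $U\times V\subseteq O$ such that the Polish space $K:=(A\setminus M)\cap(U\times V)$ is nonempty. The relation
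$$(x,y)\,E\,(x',y')\ \Leftrightarrow\ (x,y')\in A$$
on $K$ is closed and reflexive. No nonempty open $W\subseteq K$ satisfies $W^2\subseteq E$. Otherwise the rectangle $(U\cap\overline{\Pi_X[W]})\times(V\cap\overline{\Pi_Y[W]})\subseteq A$ would cover $W$, and $M\cup W$ would contradict the maximality of $M$.

If some nonempty open $W\subseteq K$ satisfies $W^2\subseteq E\cup E^{-1}$ (first case), put $W_\emptyset:=W$. If not (second case), put $W_\emptyset:=K$. We can now choose inductively nonempty open sets $W_t\subseteq K$, for $t\in2^{<\omega}$, with diameters tending to $0$ in a complete metric, such that $\overline{W_{ti}}\subseteq W_t$ and $W_{t1}\times W_{t0}$ misses $E$. In the second case we can make $W_{t0}\times W_{t1}$ miss $E$ as well. The limit map $(\phi,\psi):2^\omega\to W_\emptyset$ is continuous, and $(\phi\times\psi)^{-1}(A)$ is $L_0$ in the first case and $\Delta$ in the second. Distinct points have distinct vertical sections and distinct horizontal sections in either set, so $\phi$ and $\psi$ are injective.
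\end{proof}

\section{Partial uniformization.}

We begin with sets having meager sections.

\begin{thm}[{[Le1, Theorem 4.10]}] Let $X$ and $Y$ be Polish spaces. Let $A\subseteq X\times Y$ be a Borel set whose horizontal sections are meager, with $\Pi_X[A]$ not meager. Then there are copies $P\subseteq X$ and $Q\subseteq Y$ of $2^\omega$ such that $A\cap(P\times Q)$ is the graph of a homeomorphism from $P$ onto $Q$.
\end{thm}

\begin{proof}
Let $f:G\to Y$ be given by Reminder 1.2.(c), and put
$$E:=\{(x,x')\in G^2\mid(x,f(x'))\in A\}.$$
Since $G$ is dense in an open set, the horizontal sections of the Borel set $E$ are meager in $G$. So $E$ is meager. As $E$ is reflexive, the points of $G$ are meager, so $G$ is perfect. By Mycielski's theorem, there is a copy $P\subseteq G$ of $2^\omega$ such that, for $x,x'\in P$, we have $(x,f(x'))\in A$ exactly when $x=x'$. In particular $f$ is injective on the compact set $P$, and we take $Q:=f[P]$.
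\end{proof}

For dense $G_\delta$ sets, we treat homeomorphisms first and deduce the general case.

\begin{thm}[{[Le1, Theorems 5.4 and 5.2]}] Let $X$ and $Y$ be nonempty Polish spaces, with $X$ perfect, and let $A$ be a dense $G_\delta$ subset of $X\times Y$. Then $A$ contains the graph of a continuous open surjection $f:F\to G$, where $F\subseteq X$ and $G\subseteq Y$ are dense $G_\delta$ sets and $F$ is homeomorphic to $\omega^\omega$. If $Y$ is perfect, $f$ can be taken to be a homeomorphism.
\end{thm}

\begin{proof}
{\bf First case.} $Y$ is perfect.\smallskip

Passing to dense $G_\delta$ subsets, we may assume that $X$ and $Y$ are both the group $\mathbb Z^\omega$. The map $(t,x)\mapsto(x,x+t)$ is a homeomorphism of $\mathbb Z^\omega\times\mathbb Z^\omega$. By the Kuratowski-Ulam theorem, there is therefore a $t$ such that the $G_\delta$ set $F:=\{x\mid(x,x+t)\in A\}$ is dense. Take $G:=F+t$ and $f(x):=x+t$.\bigskip

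\noindent{\bf Second case.} $Y$ is arbitrary.\smallskip

Apply the first case to $X$, $Y\times2^\omega$ and $A\times2^\omega$. This gives a homeomorphism $h$ from a dense $G_\delta$ copy of $\omega^\omega$ in $X$ onto a dense $G_\delta$ set $H\subseteq Y\times2^\omega$. By the Kuratowski-Ulam theorem, there is a dense $G_\delta$ set $G\subseteq Y$ such that the section $H_y$ is dense for every $y\in G$. The set $H':=H\cap(G\times2^\omega)$ is a dense $G_\delta$ subset of $H$. For open sets $U\subseteq Y$ and $\emptyset\neq V\subseteq2^\omega$, we have
$$\Pi_Y[H'\cap(U\times V)]=G\cap U,$$
so $\Pi_Y:H'\to G$ is open and onto. Take $F:=h^{-1}(H')$, and let $f$ be the restriction of $\Pi_Y\circ h$ to $F$.
\end{proof}

\section{References.}

\noindent[BK]\ \ H. Becker and A. S. Kechris, {\it The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996

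\noindent[K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

\noindent[Le1]\ \ D. Lecomte, {\it Classes de Wadge potentielles et th\'eor\`emes d'uniformisation partielle}, Fund. Math. 143 (1993), 231--258; arXiv:0710.0133

\noindent[Le2]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan}, Fund. Math. 156 (1998), 131--165; arXiv:0710.0130

\noindent[Le3]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane}, Topology Appl. 154 (2007), 241--262; arXiv:0710.0152

\noindent[Mi]\ \ B. D. Miller, {\it The graph-theoretic approach to descriptive set theory}, Bull. Symbolic Logic 18 (2012), 554--575

\end{document}
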